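# Multi-player discrete-bidding games: the limits of determinacy, subgame perfection, and EXPTIME-completeness with three players

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avni and Murra proved that multi-player discrete-bidding games with Muller objectives are determined when ties are broken by a linear order, and that deciding the winner is PSPACE-hard. We give a necessary and sufficient condition on the tie-breaking rule for Borel determinacy. We also characterize the rules that guarantee pure Nash equilibria: they are those that agree with a linear order on ties of at most three players. Under these rules, subgame-perfect equilibria exist for all Borel objectives, and Nash equilibria exist for mean payoffs. Finally, we show that deciding the winner is EXPTIME-complete. This holds with unary budgets, and with binary budgets it holds already for three players and one fixed priority order.

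## 1. Model and results

### 1.1 The model

Let $N$ be a set of $m\ge2$ players. A **tie rule** $f$ assigns a member $f(S)\in S$ to every nonempty $S\subseteq N$. We put $f(\emptyset)=\bot$. The rule is **linear** if $f(S)$ is always the highest member of $S$ in some fixed order.

A **Richman game** is played on a finite directed graph in which every vertex has a successor. A configuration consists of the vertex holding a token and of nonnegative integer budgets $B_i$ with sum $k$. In each round:

1. The players simultaneously bid integers $0\le b_i\le B_i$.
2. The tie rule of the current vertex selects a winner among the highest bidders.
3. The winner moves the token along an edge and pays his bid $b=a(m-1)+r$, where $0\le r<m-1$. Every other player receives $a$ coins. The first $r$ of them in the vertex's *rounding order* receive one more.

With linear tie rules, this is the model of [AM].

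Our positive results do not depend on the payment scheme, so we state them more generally. An **auction game** has a countable set of states. Each state $q$ has budgets $B_i(q)\in\mathbb N$ and a tie rule $f_q$. The *outcome* of the auction at $q$ is the pair $(b,i)$ of the highest bid and the winner. The winner chooses the next state from a finite nonempty set depending on $(q,b,i)$. Richman games are auction games whose states are configurations.

The **trace** of a play is its sequence of states and outcomes. Objectives are sets of traces, and payoffs are functions of traces. Strategies are pure and may depend on the entire history, including losing bids. An objective is **determined** if, for every partition $N=X\sqcup Y$ and every initial state, either coalition $X$ can enforce it or coalition $Y$ can enforce its complement.

A profile is a *Nash $\varepsilon$-equilibrium* if no player can gain more than $\varepsilon$ by deviating alone. It is *subgame-perfect* if this holds after every history. We omit $\varepsilon$ when it is zero.

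### 1.2 Previous results

Aghajohari, Avni and Henzinger [AAH] showed that two-player determinacy depends on the tie-breaking mechanism. Avni and Sadhukhan [AS] placed two-player reachability and parity games, with binary budgets and advantage-based tie-breaking, in NP ∩ coNP.

For multi-player Richman games with linear tie rules, Avni and Murra [AM] proved:

- determinacy for Muller objectives, and existence of mean-payoff values;
- existence of Nash equilibria for Muller objectives;
- PSPACE-hardness of reachability, using unboundedly many players and vertex-dependent orders, and an EXPTIME upper bound for Büchi games with unary budgets.

They gave one undetermined game, with four players and a nonlinear rule. They left open the existence of subgame-perfect equilibria and of mean-payoff Nash equilibria.

Bordais, Bouyer and Le Roux [BBR] showed that concurrent games with determined local interactions are Borel determined. Thus the step from Muller to Borel objectives is not itself new.

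The recent preprint [MBG] reports determinacy and almost-determinacy theorems, existence results for Nash equilibria, and dynamic-programming algorithms for multiplayer bidding games. Its full text was not available to me, so I cannot compare statements in detail. I claim no priority for determinacy or Nash existence under linear rules.

### 1.3 New results

Call a tie rule $f$ **tight** if for all disjoint $X,Y\subseteq N$ and all $W\subseteq N\cup\{\bot\}$,

$$
\exists A\subseteq X\ \forall B\subseteq Y:\ f(A\cup B)\in W
\quad\text{or}\quad
\exists B\subseteq Y\ \forall A\subseteq X:\ f(A\cup B)\notin W. \tag{1}
$$

This is a finite condition on $f$ alone. It involves no graph and no budgets.

**Theorem 1 (determinacy).**

- (a) In an auction game whose tie rules are tight, every Borel objective is determined.
- (b) If $f$ is not tight, some Richman game with rule $f$ and initial budgets in $\{0,1\}$ is undetermined for the objective of reaching a set of configurations.
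- (c) Linear rules are tight. For three players, a rule is tight if and only if the winner of the three-way tie also wins at least one two-way tie. Every other three-player rule has an undetermined Richman game whose objective is to reach a vertex.

So exactly 18 of the 24 three-player rules guarantee determinacy. The theorem of [AM] covers 6 of them.

Call $f$ **3-linear** if it agrees with some linear rule on all sets of size at most three.

**Theorem 2 (equilibria).** Consider an auction game whose tie rules are 3-linear.

- (a) If each player has a Borel objective, there is a subgame-perfect equilibrium.
- (b) If the payoffs are bounded and Borel, there is a Nash $\varepsilon$-equilibrium for every $\varepsilon>0$. If they also have finite range, there is a Nash equilibrium.
- (c) If there are finitely many states and each player maximizes the lower limit of the average of his own state weights, there is a Nash equilibrium.

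Conversely, if $f$ is not 3-linear, some Richman game with rule $f$, and with payoffs depending only on the configuration after one round, has no Nash equilibrium.

Parts (a) and (c) answer the two questions of [AM]. Note that the converse here and Theorem 1(b) use payoffs and objectives that refer to budgets.

**Theorem 3 (complexity).** For Richman games with linear tie rules, deciding whether a coalition $X$ can force a visit to a given vertex is EXPTIME-complete. Hardness holds with $|X|=1$ in each of these cases:

- (a) The number of players is part of the input, and all initial budgets are 0 or 1.
- (b) The number of players is **any fixed $m\ge3$**, budgets are binary, and **one fixed order** is used for both ties and rounding at all vertices.

The same holds for Büchi, parity, Muller and mean-payoff threshold objectives on the vertices.

Part (a) closes the gap left in [AM]. By part (b) and the time hierarchy theorem, three-player games have no polynomial-time algorithm. They are in neither NP nor coNP unless NP = EXPTIME.

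## 2. Determinacy

A coalition can *force* a set of outcomes at a state if it has a joint bid that puts the outcome in that set, whatever the other players bid.

**Lemma 4.** Suppose $f_q$ is tight and $N=X\sqcup Y$. For every set $W$ of outcomes at $q$, either $X$ can force $W$ or $Y$ can force its complement.

*Proof.* Let $G_b$ be this one-round game with all bids capped at $b$. We show by induction that one coalition wins $G_b$. The game $G_0$ has only one outcome.

For $b\ge1$, let $X_b$ and $Y_b$ consist of the members of $X$ and $Y$ with budget at least $b$. Let $W_b$ contain the players $i$ with $(b,i)\in W$, and let it contain $\bot$ exactly when $X$ wins $G_{b-1}$. Apply (1) to $X_b,Y_b,W_b$. Suppose the first alternative holds, with witness $A$.

If $A\neq\emptyset$, its members bid $b$ and the rest of $X$ bids 0. The outcome is $(b,f_q(A\cup B))$ for some $B\subseteq Y_b$, and this lies in $W$.

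If $A=\emptyset$, then $\bot\in W_b$, so $X$ has a winning joint bid in $G_{b-1}$. It uses that bid. If no member of $Y$ bids $b$, then $X$ wins as in $G_{b-1}$. If a nonempty set $B$ bids $b$, the outcome is $(b,f_q(B))\in W$.

The second alternative is symmetric, since by induction $\bot\notin W_b$ means that $Y$ wins $G_{b-1}$. Taking $b=\max_iB_i(q)$ proves the lemma. ∎

**Proof of Theorem 1(a).** We use a local-to-global argument as in [BBR]. Consider the following turn-based game. In each round, $X$ announces a set $F$ of outcomes that it can force, and $Y$ chooses an outcome in $F$. The coalition containing the auction winner then chooses the next state. The objective is the given Borel set of traces. By Martin's theorem that two-player turn-based Borel games are determined [Ma], one side has a winning strategy.

If it is $X$, then $X$ wins the auction game by forcing the sets that it would announce and copying its choices of next states.

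Suppose $Y$ has a winning strategy $\tau$. In the auction game, $Y$ maintains an auxiliary history that is consistent with $\tau$ and has the same trace as the real history. At each auction, let $Z$ be the set of responses of $\tau$ to all possible announcements. Coalition $X$ cannot force the complement of $Z$, since the response to that announcement would lie both inside and outside $Z$. By Lemma 4, $Y$ can force $Z$, and it does so.

After seeing the outcome $o\in Z$, it extends the auxiliary history by an announcement to which $\tau$ responds with $o$. It chooses next states as $\tau$ does. The resulting trace is consistent with $\tau$, so $Y$ wins. ∎

**Proof of Theorem 1(b).** Let $X,Y,W$ violate (1). Use the graph $v_0\to v_1\to v_2$ with a loop at $v_2$. Give one coin to each member of $X\cup Y$. Give the remaining players nothing, and add them to $X$.

If $S$ is the set of players bidding 1 at $v_0$, the configuration at $v_1$ determines $f(S)$: it is the player whose budget fell, or $\bot$ if there is none. Take as targets the configurations at $v_1$ corresponding to $W$. A winning strategy for either coalition would witness (1). ∎

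**Proof of Theorem 1(c).** Let $f$ be linear. Call a player *eager* if he lies in $X\cap W$ or in $Y\setminus W$. If there is an eager player, the singleton of the highest one witnesses (1) for his coalition, because any opponent who beats him is not eager. If there is none, the empty set is a witness for the coalition that wins at $\bot$.

Now let $m=3$, and suppose $f(N)$ wins some two-way tie. Condition (1) is trivial if $X$ or $Y$ is empty, so by symmetry let $X=\{i\}$. If its first alternative fails, there are $B,C\subseteq Y$ with $f(B\cup\{i\})\notin W$ and $f(C)\notin W$. Put $j=f(B\cup\{i\})$. We find a witness for $Y$.

- If $j=i$, take $\emptyset$ when $C=\emptyset$, and $\{f(C)\}$ otherwise.
- If $j\ne i$ and $f(\{i,j\})=j$, take $\{j\}$.
- Otherwise $B=N\setminus\{i\}$, and $j=f(N)$ loses his two-way tie against $i$. By hypothesis $f(B)=j$, so take $B$.

Hence $f$ is tight.

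In the remaining case we may name the players so that $f(123)=3$, $f(13)=1$ and $f(23)=2$. Take sinks $s,t$ and edges $v_0\to v_1$, $v_0\to t$, $v_1\to s$, $v_1\to t$. Use the rounding order $2,1,3$ and start at $v_0$ with budgets $(1,1,1)$. Player 1 wants to reach $t$ against $\{2,3\}$. Every opening bid of either side can be defeated:

- If player 1 bids 0, the others bid 0 and player 3 moves to $v_1$. There both bid 1, and one of them moves to $s$.
- If player 1 bids 1, the others both bid 1. Player 3 moves to $v_1$ with budgets $(1,2,0)$. Player 2 then bids 2 and moves to $s$.
- If player 2 bids 0, player 1 bids 1, wins, and moves to $t$.
- If player 2 bids 1, player 1 bids 0. Player 2 wins, and the budgets become $(2,0,1)$. If the token is now at $v_1$, player 1 bids 2 and moves to $t$.

So the game is undetermined, and by (a) the rule is not tight. ∎

## 3. Equilibria

We use Vickrey's correspondence between first-price and descending (Dutch) auctions [V]. The additional point is that two positive bids suffice to implement a strategy profile, together with its response to every unilateral deviation. For pure equilibria in first-price auctions with externalities and quasi-linear utilities, see [PST].

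### 3.1 The descending game

At each state $q$, fix a linear order witnessing that $f_q$ is 3-linear. A *claim* of player $i$ is a pair $(b,i)$ with $1\le b\le B_i(q)$. Order claims first by amount and then by the priority of their owners. Place the *default outcome* $(0,f_q(N))$ below all claims.

The turn-based game $D$ replaces each auction by the following procedure. The claims are offered to their owners in decreasing order, and each owner accepts or passes. The first accepted claim is the outcome. If all pass, the outcome is the default. The winner then chooses the next state.

An outcome determines the passes that preceded it. So plays of $D$ correspond homeomorphically to traces, and we use the same payoffs in both games.

**Lemma 5.** Every Nash $\varepsilon$-equilibrium $\sigma$ of $D$, with $\varepsilon\ge0$, yields a Nash $\varepsilon$-equilibrium $\sigma^*$ of the auction game with the same trace. If $\sigma$ is subgame-perfect, so is $\sigma^*$.

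*Proof.* Every auction outcome is a claim or the default, even after a tie among many players. So the trace of any history determines a history of $D$.

At the start of a round, let $S$ be the set of claims that $\sigma$ would accept if they were reached in that round. If $S$ is empty, everyone bids 0. Otherwise let $x=\max S$. Let $y$ be the highest claim in $S$ whose owner differs from that of $x$, if there is one. The owners of $x$ and $y$ bid the corresponding amounts, and everyone else bids 0. Next states are chosen as in $\sigma$. This defines $\sigma^*$, which produces the same trace as $\sigma$ after every history.

Fix a player $j$. Let $x_j$ be the highest claim in $S$ not owned by $j$, or the default if there is none. By construction, $x_j$ is also the highest claim submitted by the other players under $\sigma^*$, with the same convention.

Suppose $j$ alone deviates and bids $b$. At most three bids are positive, so any tie at a positive amount follows the linear order. The outcome is therefore $\max\{x_j,(b,j)\}$ if $b>0$, and $x_j$ if $b=0$. In $D$, player $j$ obtains the same outcome against $\sigma$ by accepting only $(b,j)$, or nothing if $b=0$.

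By induction on rounds, every trace that $j$ can produce against $\sigma^*$ after a history can also be produced against $\sigma$ after the corresponding history. Both assertions follow. ∎

**Proof of Theorem 2(a)–(c).** Apply Lemma 5 and the following results on turn-based games with finitely many players.

- With Borel objectives, a pure subgame-perfect equilibrium exists [U].
- With bounded Borel payoffs, a pure Nash $\varepsilon$-equilibrium exists for every $\varepsilon>0$ (Mertens and Neyman; see [Me]). For finite ranges, take $\varepsilon$ smaller than every gap between payoff values.
- On a finite graph with mean payoffs, a pure Nash equilibrium exists [BDS].

For (c), first pad all rounds of $D$ to the same length with forced moves, and give each step of a round the weights of that round's state. This preserves mean payoffs. ∎

### 3.2 Necessity of 3-linearity

Suppose $f$ is not 3-linear. Its two-way ties define a tournament. Either this tournament contains a directed triangle, or it is transitive and some three-way tie is not won by its highest member. After renaming, three players therefore fall into one of the cases below.

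Give these three players one coin each and the others nothing, on the graph from the proof of Theorem 1(b). Assign payoffs $3,2,1,0$ to the results $f(S)\in\{1,2,3,\bot\}$ according to the following rankings, best first. Other players have constant payoffs.

| Case | $f(12),f(13),f(23),f(123)$ | Player 1 | Player 2 | Player 3 |
|---|---|---|---|---|
| I | 1, 3, 2, 1 | 2, 1, ⊥, 3 | ⊥, 1, 3, 2 | ⊥, 3, 1, 2 |
| II | 1, 1, 2, 2 | ⊥, 2, 1, 3 | ⊥, 3, 2, 1 | 3, ⊥, 1, 2 |
| III | 1, 1, 2, 3 | ⊥, 3, 2, 1 | ⊥, 1, 2, 3 | 3, ⊥, 1, 2 |

For each set $S$ of players bidding 1, the next table names a player who gains by changing his bid.

| $S$ | ∅ | 1 | 2 | 3 | 12 | 13 | 23 | 123 |
|---|---|---|---|---|---|---|---|---|
| I | 1 | 3 | 2 | 3 | 1 | 2 | 2 | 1 |
| II | 3 | 1 | 2 | 1 | 1 | 2 | 2 | 3 |
| III | 3 | 1 | 2 | 2 | 1 | 1 | 1 | 2 |

So there is no Nash equilibrium. This completes the proof of Theorem 2. ∎

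**Remark.** Neither tightness nor 3-linearity implies the other. The rule in Case I is tight and not 3-linear. Conversely, on four players take $f(S)=\min S$, except that $f(1234)=4$. This rule is 3-linear and violates (1) for $X=\{1\}$, $Y=\{2,3,4\}$, $W=\{1,2,3\}$.

## 4. The upper bound and unary budgets

### 4.1 Membership in EXPTIME

With linear rules, a coalition's winning strategy in $D$ gives a winning strategy in the auction game. Each member bids the highest claim he would accept, or 0 if there is none. Any opposing bids then have the same effect as accepting exactly those claims in $D$. Since $D$ is determined, the two games have the same winner.

There are at most $|V|(k+1)^m$ configurations, where $V$ is the vertex set, and each has $k$ claims. So $D$ has exponential size even for binary $k$.

A parity game with $s$ positions and $d$ priorities is solvable in time $s^{O(d)}$. A Muller condition on $V$ reduces to parity with $O(|V|)$ priorities and a size factor of $2^{O(|V|\log|V|)}$ [GTW]. Mean-payoff games are solvable in time polynomial in their size and largest absolute weight [ZP]. Hence all the problems in Theorem 3 are in EXPTIME.

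In both reductions below, $X=\{0\}$ and the target $t$ is a sink with a loop. Reaching such a sink is expressible by each of the other listed objectives, so it suffices to treat reachability. We call the other players *opponents* and write $z=B_0$. Player 0 will win exactly the negative instances, which suffices because EXPTIME is closed under complement.

### 4.2 Proof of Theorem 3(a)

We reduce from acceptance by an alternating polynomial-space Turing machine that halts on every branch [CKS]. We may assume every nonhalting configuration has a transition. Make accepting states existential, with a single transition that changes nothing.

The opponents are a spare player $*$ and a player $(i,a)$ for each tape cell $i$ and symbol $a$. Initially player 0 has one coin, and $(i,a)$ has one coin if cell $i$ contains $a$. All other budgets are zero. There are two kinds of vertices besides $t$.

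- A **transfer from $p$ to $q$** has an edge to $t$, in addition to the successors listed below. Its tie order starts with $p,0$, and its rounding order starts with $q,0$.
- A **choice vertex** has player 0 first in both orders.

For each machine state $r$, head position $i$ and symbol $a$, let $\mathrm{Read}(r,i,a)$ be a transfer from $(i,a)$ to $*$. For each applicable transition, which writes $a'$ and leads to state $r'$ and position $i'$, add a *write vertex*. It is a transfer from $*$ to $(i,a')$, with successors $\mathrm{Read}(r',i',a'')$ for all symbols $a''$.

If $r$ is existential, the read vertex leads to its write vertices. If $r$ is universal, it leads to a choice vertex that leads to them. If $r$ is rejecting, it leads only to $t$. Play starts at the read vertex of the initial configuration.

*Suppose the machine accepts.* The opponents simulate an accepting strategy and always choose the read vertex of the true symbol. At a transfer from $p$ to $q$, player $p$ bids 1. All their other bids are 0.

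Inductively, $z\le1$ and each opponent holds at least the coins prescribed by the simulation. So $p$ wins each transfer, and his coin goes to $q$. Player 0 wins the choice vertices, and any payment he makes preserves the invariant. The play avoids $t$.

*Suppose the machine rejects.* At a transfer, player 0 bids $z$ and moves to $t$ if he wins. At a choice vertex, he bids 0 and, if he wins, follows a strategy that forces rejection. His budget never falls before $t$ is reached.

At a transfer, any opponent's payment of at least 2 gives him a coin, since he is among the first two recipients in the rounding order. So once $z\ge2$, every transfer that he loses increases $z$. As $z\le k$, he eventually reaches $t$.

A play avoiding $t$ must therefore keep $z=1$. Then player 0 wins every choice vertex, and each transfer from $p$ to $q$ is won by $p$ with a bid of exactly 1. The budgets thus follow the tape exactly, and a read vertex with a false symbol cannot be passed. The simulation reaches a rejecting state and then $t$, a contradiction. ∎

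## 5. Three players suffice

We prove Theorem 3(b). Put $n=m-1\ge2$, with opponents $1,\dots,n$. Fix one order in which player 0 is last, and use it everywhere for ties and rounding. Thus player 0 loses all ties, and he receives $\lfloor b/n\rfloor$ when an opponent pays $b$.

A **countdown game** has finitely many states, transitions $(s,d,s')$ with positive integers $d$, and an initial position $(s_0,K)$. Numbers are in binary. At position $(s,c)$, Eve wins if $c=0$. Otherwise she chooses some $d\le c$ that labels a transition from $s$, and loses if there is none. Adam then chooses a transition $(s,d,s')$, and play continues from $(s',c-d)$. Deciding the winner is EXPTIME-complete [JLS, Theorem 4.5]. We may assume $K\ge1$ and that every $d$ is at most $K$.

The counter will be stored in the division of money among the opponents. The difficulty is that a bidding graph contains no numbers, and yet it must enforce prescribed, exponentially large payments.

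### 5.1 Testing player 0's budget

The following gadget tests $z$ exactly, however the remaining money is divided.

**Lemma 6.** Let $A$ be a positive multiple of $n$ with $k-A\ge n^2$. There is a graph $\mathrm{Audit}(A)$ from whose entry player 0 wins if $z\ge A$, and the opponents win if $z<A$. It can be constructed in time polynomial in $m$, $\log k$ and $A/(k-A)$.

*Proof.* Let $\ell\ge1$ be maximal with $n^2m^{\ell-1}\le k-A$. Greedily write

$$A=\sum_{j=1}^{r}(m^{\ell_j}-1),\qquad 1\le\ell_j\le\ell.$$

This is possible because all the terms are multiples of the smallest one, $m-1=n$. The exponent $\ell$ is used at most $2n^2A/(k-A)$ times, and each smaller exponent at most $m$ times.

The vertices are $t$ and the pairs $(j,i)$ with $1\le j\le r$ and $0\le i<\ell_j$. The entry is $(1,0)$. Vertex $(j,i)$ has a *forward* edge to $(j,i+1)$ and a *back* edge to $(j,0)$. Here $(j,\ell_j)$ means $(j+1,0)$, and $(r+1,0)$ means $t$. Define

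$$\tau(j,i)=\sum_{j'\ge j}(m^{\ell_{j'}}-1)-(m^i-1),\qquad \tau(t)=0.$$

Then $0\le\tau\le A$, and $\tau=A$ at the entry. The forward edge from $(j,i)$ lowers $\tau$ by $nm^i$. The back edge raises it by $m^i-1$.

Suppose $z\ge\tau$. We use the usual spare-change argument for bidding games [LLPSU, AS]. Player 0 bids $nm^i\le\tau$ and moves forward when he wins. A win leaves $z-\tau$ unchanged. A loss gives him at least $m^i$ coins, so it increases $z-\tau$. Since $z-\tau\le k$, he loses only finitely often, and therefore reaches $t$.

Suppose $z<\tau$. The richest opponent holds more than $(k-A)/n\ge nm^i$ coins. He bids $nm^i-1$, and the others bid 0. If he wins, player 0 receives $m^i-1$, and the opponent takes the back edge. If player 0 wins, he pays at least $nm^i$. In both cases $z<\tau$ is preserved. Since $\tau(t)=0$, the play never reaches $t$. ∎

### 5.2 Encoding the counter

Put

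$$\lambda=m/n\le 3/2,\qquad U=n^3K,\qquad M=nUK,\qquad h=10M.$$

We first describe the intended, or *nominal*, evolution of the budgets, as a calculation with integer vectors. The **margin** of opponent $p$ is $\mu_p=(B_p-B_0)/\lambda$. He can match player 0's entire budget exactly when $\mu_p\ge0$. There are two operations.

- In a **toll**, opponent $p$ pays $\theta=B_0$. Then $B_0$ becomes $\lambda\theta$, the margin $\mu_p$ falls by $\theta$, and the other margins do not change.
- In a **refund**, player 0 pays an amount $\beta$. Every margin rises by $\beta$.

All nominal payments will be divisible by $n$. Encode a counter value $c$ by the budget vector $e(c)$ given by

$$B_0=nh,\qquad \mu_2=U\big(nK-(n-1)c\big)-h,\qquad \mu_p=Uc-(p-1)h\quad(p\ne2).$$

The margins sum to $M-n(n-1)h/2$. So, for every $c$, the total budget is

$$k=m^2h/2+\lambda M.$$

The initial budgets are $e(K)$. They are integers, and they are positive because each is at least $nh-\lambda(n-1)h=h/n$.

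For an integer $w$ with $|w|\le K$, set

$$\theta_2=nh+nUw,\qquad \theta_p=nh\quad(1\le p\le n+1,\ p\neq2),\qquad \beta_p=\lambda\theta_p-\theta_{p+1}\quad(1\le p\le n).$$

Thus $\beta_1=h-nUw$, $\beta_2=h+mUw$, and $\beta_p=h$ for $p\ge3$. All these numbers are positive multiples of $n^2$. A **$w$-cycle** consists, for $p=1,\dots,n$ in turn, of a toll $\theta_p$ paid by opponent $p$, followed by a refund $\beta_p$.

**Lemma 7.** Let $|c|,|w|\le K$. A $w$-cycle takes $e(c)$ to $e(c+w)$. Just before toll $p$, the margin of opponent $p$ is $g_p$, where

$$g_1=Uc,\qquad g_2=U\big(n(K-w)-(n-1)c\big),\qquad g_p=U(c+w)\quad(p\ge3). \tag{2}$$

At that moment, every other opponent has margin at most $-U$.

*Proof.* By the definition of $\beta_p$, we have $B_0=\theta_p$ before toll $p$, and $B_0=nh$ at the end. The refunds sum to $nh+Uw$. So $\mu_2$ changes by $-(n-1)Uw$, and every other margin changes by $Uw$. This gives $e(c+w)$. Adding $\beta_1+\dots+\beta_{p-1}$ to the initial $\mu_p$ gives (2).

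For the last assertion, note that $g_q\le3M$ and $\theta_q\ge nh-M$. Also, any $j$ consecutive refunds in the cycle sum to within $2M$ of $jh$. Just before toll $p$, an opponent $q>p$ has margin

$$g_q-(\beta_p+\dots+\beta_{q-1})\le3M-h+2M=-5M.$$

An opponent $q<p$ has margin

$$g_q-\theta_q+(\beta_q+\dots+\beta_{p-1})\le3M-(nh-M)+(n-1)h+2M=-4M.$$

Both bounds are at most $-U$. ∎

So nobody but the intended opponent can afford a toll. The first toll tests $c\ge0$. When $w=K$, the second toll tests $c\le0$.

### 5.3 The graph

The *main vertices* are of two kinds. Each has a *label*, which is player 0's nominal budget there, and a set of *next vertices*. Labels and amounts are used only to define and analyze the graph.

- A **toll vertex** has edges to its next vertices and to $t$.
- A **refund vertex** with label $L$ and amount $\beta$ has edges to its next vertices and to the entry of $\mathrm{Audit}(L+\beta/n)$.

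A *$w$-chain* is a sequence $R_1,T_2,R_2,\dots,T_n,R_n$ in which each vertex is the only next vertex of the preceding one. Here $T_p$ is a toll vertex with label $\theta_p$, and $R_p$ is a refund vertex with label $\lambda\theta_p$ and amount $\beta_p$.

For each countdown state $s$, create a toll vertex $v_s$ with label $nh$. It serves as toll 1. Its next vertices are the first vertices of the following fresh chains.

- For each $d$ labelling a transition from $s$, there is a $(-d)$-chain. The next vertices of its $R_n$ are the $v_{s'}$ for which $(s,d,s')$ is a transition.
- There is one $K$-chain, the **stop chain**. The next vertex of its $R_n$ is the entry of $\mathrm{Audit}(nh+n)$. We call this entry $\mathrm{end}$ and give it the label $nh$.

Play starts at $v_{s_0}$ with budgets $e(K)$.

Every audit threshold $A$ is a positive multiple of $n$ and is at most $mh+\lambda M+(h+\lambda M)/n$. Since $m\ge3$,

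$$k-A\ \ge\ (m^2/2-m)h-(h+\lambda M)/n\ \ge\ h-\tfrac34M\ \ge\ h/2\ \ge\ n^2 .$$

So Lemma 6 applies, with $A/(k-A)=O(m^2)$. All numbers have polynomially many bits, and the construction takes polynomial time.

### 5.4 If Eve wins, the opponents win

The opponents maintain the following invariant at main vertices:

> Every opponent holds at least his nominal budget. Consequently, $z$ is at most the label.

They also ensure that at each visit to $v_s$ the nominal vector is $e(c)$, where $0\le c\le K$ and $(s,c)$ is winning for Eve.

If $c>0$, they choose the chain of a winning move $d\le c$. If $c=0$, they choose the stop chain. In both cases all the numbers in (2) are nonnegative, and so is opponent 1's nominal margin $U(c+w)$ at the end of the chain. Below, opponents who are not mentioned bid 0.

At toll $p$, opponent $p$ bids $\theta_p$, which he can afford because $g_p\ge0$. He wins because $z\le\theta_p$. The payment is the nominal one, so the invariant is preserved.

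At $R_p$, opponent $p+1$ (opponent 1 if $p=n$) bids $\beta_p-1$. To see that he can afford this, recall that his nominal margin after the refund is nonnegative. So he now holds at least $\theta_{p+1}-\beta_p/n$. This is at least $\beta_p$, because $\theta_{p+1}\ge19M$ and $\lambda\beta_p\le18M$. There are two possibilities.

- The opponent wins. Player 0 receives $\beta_p/n-1$, so $z$ is below the threshold of the attached audit. The opponent moves there, and the opponents win by Lemma 6.
- Player 0 wins. He pays at least $\beta_p$, and every opponent receives at least $\beta_p/n$. If he enters the attached audit, he is below its threshold and loses. If he moves to a next vertex, the invariant is preserved.

At the end of a $(-d)$-chain, every available position $(s',c-d)$ is winning for Eve. At $\mathrm{end}$ we have $z\le nh<nh+n$, so the opponents win that audit. Thus the play never reaches $t$.

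### 5.5 If Adam wins, player 0 wins

Player 0 tracks the counter $c$ given by the chains traversed, and plays as follows.

- At a toll vertex, he bids all of $z$ and moves to $t$ if he wins.
- At a refund vertex, he bids its amount and moves to a next vertex if he wins. At the end of a $(-d)$-chain he follows Adam's winning strategy whenever it applies, and otherwise chooses arbitrarily.
- In an audit, he follows Lemma 6.

His **surplus** is $z$ minus the current label. It starts at 0. The following two observations show that it never decreases, so his bids are legal.

1. Suppose he loses at a toll vertex with label $\theta$, and the token moves to a next vertex. The winner paid some $b\ge z\ge\theta$, and the surplus grows by $\lfloor b/n\rfloor-\theta/n\ge0$. If the surplus was at least $n$, it grows by at least 1.
2. If he wins at a refund vertex with amount $\beta$, the surplus is unchanged. If he loses, he receives at least $\beta/n$. Then either the token enters the attached audit and he wins there, or it moves to a next vertex and his surplus is at least $\beta\ge n$.

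**A surplus of at least $n$ wins.** By observation 1 and the bound $z\le k$, the play cannot stay among the main vertices forever. Every exit is winning for player 0. It leads to $t$, or to an audit as in observation 2, or to $\mathrm{end}$ with $z\ge nh+n$.

Now suppose that some play consistent with this strategy avoids $t$. Its surplus stays below $n$. So player 0 wins every refund auction and loses every toll auction. By observation 1, the payment $b$ at a toll with label $\theta$ satisfies

$$\theta\le b<\theta+n^2. \tag{3}$$

Each completed chain other than the stop chain lowers $c$, and Adam's strategy prevents $c=0$. Hence, after at most $nK$ tolls, the play reaches one of the following:

- a vertex $v_s$ with $-K\le c\le-1$;
- the vertex $T_2$ of a stop chain that was entered with $1\le c\le K$.

Call the first such visit the *critical toll*. There, (2) gives $g_1=Uc\le-U$ in the first case, and $g_2=-(n-1)Uc\le-U$ in the second. By Lemma 7, **every** opponent has nominal margin at most $-U$ at the critical toll.

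We claim that, up to the critical toll, every actual budget after $j$ tolls is within $jn^2$ of its nominal value. This holds initially, and refunds are exactly nominal.

Suppose the claim holds on arrival at a toll with label $\theta$, after $j\le nK$ tolls. An opponent whose nominal margin is at most $-U$ then holds at most

$$\theta-\lambda U+n^3K<\theta\le z, \tag{4}$$

so he cannot win this auction. By Lemma 7, the winner must be the intended payer. By (3), he pays less than $n^2$ extra, and everyone else receives between 0 and $n$ extra. This proves the claim by induction.

At the critical toll, (4) applies to all opponents. So player 0 wins that auction and moves to $t$, a contradiction.

Thus player 0 wins the bidding game exactly when Adam wins the countdown game. This completes the proof of Theorem 3. ∎
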